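\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\lpw}{lpw}
\newcommand{\Z}{\mathbb{Z}}

\title{\MakeUppercase{Two Tight Bounds on Layered Pathwidth and Linear Layouts}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dujmović, Morin, and Yelle (2021) proved that graphs of layered pathwidth $k$ have stack number at most $4k$, and that graphs of track number at most three have layered pathwidth at most four. We replace both bounds with optimal ones. First, for every $k\ge1$, the largest stack number of a graph of layered pathwidth at most $k$ is exactly $4k-2$. Second, the largest layered pathwidth of a graph of track number at most three is exactly three.
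\end{abstract}

\section{Introduction}

Layered pathwidth, defined by Bannister et al.\ \cite{BDDEW}, measures how thin a path decomposition can be made when its bags are counted one layer at a time. It is bounded on several classes of unbounded pathwidth, including grids, outerplanar graphs, and unit disk graphs of bounded clique size \cite{BDDEW}.

Dujmović, Morin, and Yelle \cite{DMY} proved two theorems that connect this parameter to linear layouts. One bounds stack number in terms of layered pathwidth. The other bounds the layered pathwidth of 3-track graphs, as conjectured in \cite{BDDEW}. This paper determines the best possible bound in each theorem. We first fix terminology.

\subsection{Layered Pathwidth}

A \emph{path decomposition} of a graph $G$ is a sequence $B_1,\ldots,B_p$ of subsets of $V(G)$, called \emph{bags}, such that $I(v)=\{j:v\in B_j\}$ is a non-empty interval for each vertex $v$, and $I(v)\cap I(w)\neq\emptyset$ for each edge $vw$. A \emph{layering} is a function $\ell:V(G)\to\Z$ whose values on adjacent vertices differ by at most $1$. Its \emph{layers} are the sets $L_i=\ell^{-1}(i)$. The \emph{layered pathwidth} $\lpw(G)$ is the least $k$ for which $G$ has a path decomposition and a layering with $|B_j\cap L_i|\le k$ for all $i$ and $j$. Taking a subgraph never increases it.

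\subsection{Linear Layouts}

Given a total order $\prec$ of $V(G)$, edges $vw$ and $xy$ \emph{cross} if their ends can be named so that $v\prec x\prec w\prec y$. A \emph{stack} is a set of pairwise non-crossing edges. The \emph{stack number} $\sn(G)$ is the minimum, over all vertex orders, of the number of stacks needed to cover $E(G)$.

A \emph{$t$-track layout} partitions $V(G)$ into $t$ totally ordered independent sets, called \emph{tracks}, so that there is no \emph{X-crossing}: no edges $vw$ and $xy$ with $v$ before $x$ on one track and $y$ before $w$ on another. The \emph{track number} $\tn(G)$ is the least such $t$.

\subsection{Summary of Old and New Results}

Table~\ref{tab} compares our results with earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{|lll|}\hline
\multicolumn{3}{|l|}{Stack Number versus Layered Pathwidth}\\ \hline
$\lpw(G)\le k$ & $\sn(G)\le 4k$ & \cite[Theorem~1]{DMY}\\
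$\lpw(G)\le k$ & $\sn(G)\le 4k-2$, and this is tight & \textbf{Theorem~\ref{thm:stack}}\\ \hline
\multicolumn{3}{l}{}\\ \hline
\multicolumn{3}{|l|}{Track Number versus Layered Pathwidth}\\ \hline
$\tn(G)\le3$, $G$ bipartite & $\lpw(G)\le1$ & \cite[Corollary~6]{BDDEW}\\
$\tn(G)\le3$ & $\lpw(G)\le4$ & \cite[Theorem~2]{DMY}\\
$\tn(G)\le3$ & $\lpw(G)\le3$, and this is tight & \textbf{Theorem~\ref{thm:track}}\\
$\tn(G)\le4$ & $\lpw(G)$ is unbounded & \cite{BDDEW}\\ \hline
\end{tabular}
\caption{Bounds relating layered pathwidth to stack number and track number.}
\label{tab}
\end{table}

The first group of rows concerns stack number. To our knowledge, $4k$ was the best upper bound known. Independently of \cite{DMY}, Pupyrev \cite{P} gave a comparable bound for strong products with a path, and noted that counting edges gives a linear lower bound. Our first result closes the gap for every $k$.

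\begin{thm}\label{thm:stack}
For every integer $k\ge1$, every graph $G$ with $\lpw(G)\le k$ has $\sn(G)\le4k-2$, and some such graph has $\sn(G)=4k-2$.
\end{thm}

The upper bound combines the vertex order of \cite{DMY,P} with the colouring that lays out graphs of pathwidth $p$ in $p$ stacks \cite{TY,P}. Most of the work is in the lower bound. There we use Ramsey's theorem to make sequences of vertices either interleaved or separated. This technique comes from the proof by Dujmović, Eppstein, Hickingbotham, Morin, and Wood \cite{DEHMW} that queue number does not bound stack number, and Leung \cite{L} applied it to products of a tree and a path. Here it yields an exact count.

The second group of rows concerns track number. Graphs with at most two tracks are bipartite, and four tracks allow arbitrarily large layered pathwidth. Three tracks is therefore the only case whose value was unknown. Triangles and \cite{DMY} place that value between $2$ and $4$.

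\begin{thm}\label{thm:track}
Every graph $G$ with $\tn(G)\le3$ has $\lpw(G)\le3$, and some such graph has $\lpw(G)=3$.
\end{thm}

As in \cite{DMY}, we prove the upper bound by deleting a path, decomposing the levelled planar graph that remains, and adding the path to every bag. The saving comes from using a shortest path and a breadth-first layering. The lower bound is an explicit construction.

\section{Proof of Theorem~\ref{thm:stack}}

We begin with the upper bound.

\begin{lem}\label{lem:stackupper}
If $\lpw(G)\le k$, then $\sn(G)\le 4k-2$.
\end{lem}

\begin{proof}
Take a path decomposition and a layering that witness $\lpw(G)\le k$. Let $<$ order the vertices by the first bag that contains them, with ties broken arbitrarily. Let $\prec$ list the layers in increasing order, with each even layer ordered by $<$ and each odd layer ordered by the reverse of $<$.

Fix $i$, and let $v_1<\cdots<v_n$ be the vertices of $G_i=G[L_i\cup L_{i+1}]$. Whenever $v_a$ has a later neighbour in $G_i$, let $v_{a^*}$ be the last one and put $J_a=\{a+1,\ldots,a^*\}$. If $h\in J_a$, then $v_a$ belongs to the first bag containing $v_h$. Besides $v_h$, this bag has at most $2k-1$ vertices of $G_i$. So each integer lies in at most $2k-1$ of the intervals $J_a$, and we can colour these intervals with $2k-1$ colours so that intervals of one colour are disjoint. Give each edge $v_av_b$ of $G_i$ with $a<b$ the colour of $J_a$.

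Two edges of one colour with no common end can be written $v_av_b$ and $v_cv_e$ with $a<b<c<e$. One of the sets $\{v_1,\ldots,v_b\}$ and $\{v_{b+1},\ldots,v_n\}$ is an interval of $\prec$. This interval contains both ends of one edge and neither end of the other, so the edges do not cross. Thus $G_i$ needs at most $2k-1$ stacks.

The graphs $G_i$ with $i$ even occupy disjoint intervals of $\prec$, so they can share $2k-1$ stacks. The same holds for $i$ odd. Every edge lies in some $G_i$.
\end{proof}

For $k=1$ the bound is attained by $K_{2,3}$, which has layered pathwidth $1$ and, not being outerplanar, needs two stacks \cite{BK}. From now on fix $k\ge2$ and put
\[ d=2k-2,\qquad \kappa=2d+2=4k-2,\qquad M=2\kappa\ge12. \]

For a positive integer $N$, a \emph{node} is a sequence of at most $d$ elements of $\{1,\ldots,N\}$, and its \emph{depth} is its length. The nodes form a rooted tree whose \emph{leaves} are the nodes of depth $d$. A node lies \emph{below} each of its prefixes, itself included.

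The graph $G_N$ has a vertex $(a,i)$ for each node $a$ and each $i\in\{0,\ldots,4\kappa+2\}$ such that either $a$ is a leaf or $i$ has the same parity as the depth of $a$. Distinct vertices $(a,i)$ and $(b,j)$ are adjacent when $|i-j|\le1$ and one of $a,b$ is a prefix of the other. The vertices $(a,i)$ with $a$ empty are the \emph{root vertices}.

Put $(a,i)$ in layer $i$. For each leaf, in lexicographic order, form a bag from all vertices at prefixes of that leaf. Each bag has $d/2+1=k$ vertices in each layer, so $\lpw(G_N)\le k$. We will show that, for large $N$, every vertex order of $G_N$ has $\kappa$ pairwise crossing edges.

The \emph{role} of a vertex $(a,i)$ is the pair consisting of the depth of $a$ and the layer $i$. For a role $x$ and a leaf $a$, let $x(a)$ be the vertex of role $x$ at a prefix of $a$. A \emph{leaf role} is a role of depth $d$. Two distinct roles $x,y$ are \emph{adjacent} if their layers differ by at most $1$, in which case $x(a)y(a)$ is an edge for every leaf $a$.

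Call a vertex order \emph{homogeneous} if, for all roles $x,y$ and leaves $a,b$, the truth of $x(a)\prec y(b)$ depends only on $x$, on $y$, on the length of the longest common prefix of $a$ and $b$, and on whether $a$ is lexicographically smaller than $b$.

\begin{lem}\label{lem:ramsey}
If $N$ is large enough, then every vertex order of $G_N$ induces a homogeneous order on some copy of $G_M$.
\end{lem}

\begin{proof}
For each $2d$-element set $S\subseteq\{1,\ldots,N\}$, the vertices whose nodes have all entries in $S$ form a copy of $G_{2d}$, through the increasing bijection between $S$ and $\{1,\ldots,2d\}$. Colour $S$ by the resulting vertex order of $G_{2d}$. Ramsey's theorem gives a set $X$, as large as we wish, whose $2d$-element subsets all have one colour. Discard the $2d$ largest elements of $X$; they serve only to pad smaller sets to size $2d$. For leaves $a,b$ with entries in what remains, the truth of $x(a)\prec y(b)$ depends only on $x$, $y$, and the relative order of the $2d$ entries of $a$ and $b$.

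Label the non-empty nodes of $G_M$ with increasing elements of $X$, taking shorter nodes first and nodes of equal depth in lexicographic order. Map each node to the sequence of labels of its non-empty prefixes. This embeds $G_M$ in $G_N$. For two leaves of $G_M$, the relative order of the entries of their images is determined by the length of their longest common prefix and their lexicographic order.
\end{proof}

Suppose, for a contradiction, that $\prec$ is a homogeneous order of $G_M$ with no $\kappa$ pairwise crossing edges.

For $0\le m<d$, an \emph{$m$-sequence} is a sequence of leaves $a_1,\ldots,a_M$ with a common prefix of length $m$ such that entry $m+1$ of $a_j$ is $j$. Let $x,y$ be roles of depth greater than $m$. By homogeneity, $x(a_1),\ldots,x(a_M)$ is increasing or decreasing. This \emph{direction} of $x$ at $m$ is the same for all $m$-sequences. Also by homogeneity, exactly one of the following holds, again for all $m$-sequences at once.
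\begin{itemize}
\item $x$ and $y$ are \emph{interleaved at $m$}: for all $j<j'$ both $x(a_j)$ and $y(a_j)$ precede both $x(a_{j'})$ and $y(a_{j'})$, or for all $j<j'$ both follow both.
\item $x$ and $y$ are \emph{separated at $m$}: $x(a_j)\prec y(a_{j'})$ for all $j\ne j'$, or $y(a_{j'})\prec x(a_j)$ for all $j\neq j'$.
\end{itemize}
Interleaved roles have the same direction. Being interleaved at $m$ is an equivalence relation; for transitivity, compare $x(a_1)$ with $z(a_3)$ through $y(a_2)$, and $z(a_1)$ with $x(a_3)$ likewise. The \emph{span} of a role is the smallest interval of $\prec$ that contains all its vertices. We need three observations.
\begin{enumerate}
\item[(O1)] \emph{Adjacent roles $x,y$ that are separated at $m$ have opposite directions at $m$.} For $1<j<M$, the vertex $x(a_j)$ lies between $x(a_1)$ and $x(a_M)$. Hence the $x$-ends of the $M-2\ge\kappa$ edges $x(a_j)y(a_j)$, $1<j<M$, all lie on one side of their $y$-ends. If the directions were equal, these edges would pairwise cross.
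\item[(O2)] \emph{Roles $x,y$ that are separated at $0$ have disjoint spans.} Say $x(a)\prec y(b)$ whenever $a$ and $b$ have different first entries. If their first entries are equal, homogeneity lets us assume that both are $2$. Then $x(a)$ lies between $x(a')$ and $x(a'')$ for leaves $a',a''$ with first entries $1$ and $3$, so again $x(a)\prec y(b)$.
\item[(O3)] \emph{For distinct roles $w,x$, the truth of $w(a)\prec x(a)$ does not depend on $a$.} This is a case of homogeneity. In particular, no root vertex lies in the span of a leaf role.
\end{enumerate}

A non-empty node $c$ is \emph{inner} if its last entry is neither $1$ nor $M$. Its previous and next siblings are then denoted $c^-$ and $c^+$. For a leaf role $p$, let $R_p(c)$ be the set of vertices that lie strictly between $p(a)$ and $p(b)$ for all leaves $a$ below $c^-$ and $b$ below $c^+$. This is an interval inside the span of $p$. It contains $p(a)$ for every leaf $a$ below $c$, so it contains $R_p(b)$ for every inner child $b$ of $c$.

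\begin{lem}\label{lem:interface}
Let $p$ and $q$ be leaf roles in consecutive layers that are separated at $0$. For each inner node $c$ of depth $m$, there are $d-m+1$ pairwise crossing edges between $R_p(c)$ and $R_q(c)$.
\end{lem}

\begin{proof}
By (O2), $p$ and $q$ have disjoint spans, so they are separated at every depth. By (O1), they have opposite directions at every depth. We use downward induction on $m$. For $m=d$, take the edge $p(c)q(c)$.

Let $1\le m<d$. One of the layers of $p$ and $q$ has the parity of $m$, so there is a role $w$ of depth $m$ that is adjacent to both. The roles $p,q,w$ cannot have pairwise opposite directions at $m-1$. By (O1), $w$ is therefore interleaved at $m-1$ with one of $p,q$, say $p$. Hence the vertex $z$ of role $w$ at node $c$ lies in $R_p(c)$. Reversing $\prec$ if necessary, assume that the span of $p$ precedes the span of $q$.

Let $b$ be an inner child of $c$. By induction, there is a set $F$ of $d-m$ pairwise crossing edges between $R_p(b)$ and $R_q(b)$. Choose a leaf below $b^-$ and a leaf below $b^+$, and name them $a',a''$ so that $p(a')\prec p(a'')$. The ends $u,v$ of any edge in $F$ satisfy
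\[ p(a')\prec u\prec p(a'')\prec q(a'')\prec v\prec q(a'). \]
Since $z=w(a')=w(a'')$, (O3) gives $z\prec p(a')$ or $p(a'')\prec z$. In the first case $z\prec u\prec q(a'')\prec v$, so $zq(a'')$ crosses every edge of $F$. In the second case $u\prec z\prec v\prec q(a')$, so $zq(a')$ crosses every edge of $F$. Both $q(a')$ and $q(a'')$ lie in $R_q(c)$, so we can add the new edge to $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stack}]
By Lemmas~\ref{lem:stackupper} and~\ref{lem:ramsey}, it remains to reach a contradiction from the order $\prec$ above. Let $p_i$ be the leaf role in layer $i$, and partition the leaf roles into \emph{classes} under the relation of being interleaved at $0$. The union of the spans in a class $A$ is an interval $I_A$. By (O2) and (O3), these intervals are pairwise disjoint and contain no root vertex.

We use the following way to find crossings. Let $X_1\prec\cdots\prec X_h$ be subsets of $I_A$. Let $Y_1,\ldots,Y_h$ be disjoint intervals outside $I_A$, numbered in cyclic order starting from the right end of $I_A$. Then, for $g\neq g'$, every edge between $X_g$ and $Y_g$ crosses every edge between $X_{g'}$ and $Y_{g'}$.

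First, every class has fewer than $2\kappa$ roles. Every vertex of role $p_i$ is adjacent to the root vertex in layer $2\lfloor i/2\rfloor$, so a class $A$ with $2\kappa$ roles has neighbours at $\kappa$ different root vertices. Vertices of $A$ whose leaves have different first entries are ordered monotonically by those entries. We can therefore join the $\kappa$ root vertices to vertices of $A$ in the order required above, and get $\kappa$ pairwise crossing edges.

Call two different classes \emph{neighbours} if they contain roles in consecutive layers. We claim that some class has two neighbours and is adjacent to two root vertices. The class $A$ of $p_{2\kappa+1}$ is adjacent to the root vertices in layers $2\kappa$ and $2\kappa+2$, so we may assume that it has only one neighbour $A'$. Since $|A|<2\kappa$, the maximal run of roles of $A$ around $p_{2\kappa+1}$ has a role of $A'$ on each side. The layers of these two roles differ by at least $2$, so $A'$ is adjacent to two root vertices. Since $|A\cup A'|<4\kappa$, there is a third class, and so $A'$ has a neighbour other than $A$. This proves the claim.

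Let $A$ be a class with neighbours $A_1\neq A_2$ that is adjacent to root vertices $r_1\ne r_2$. Consider the four disjoint intervals $I_{A_1},I_{A_2},\{r_1\},\{r_2\}$ and the four inner nodes $(2),(5),(8),(11)$ of depth $1$. For each of these nodes $c$, let $X(c)=\bigcup_{p\in A}R_p(c)$. The roles of $A$ are interleaved at $0$ and the four entries differ by at least $3$, so each of the four sets $X(c)$ lies entirely on one side of each other one.

For any of the four nodes $c$, Lemma~\ref{lem:interface} gives $d$ pairwise crossing edges from $X(c)$ to $I_{A_1}$, and $d$ pairwise crossing edges from $X(c)$ to $I_{A_2}$. There is also an edge from $X(c)$ to each of $r_1$ and $r_2$. Match the four sets $X(c)$ to the four intervals in the order required above. This gives $d+d+1+1=\kappa$ pairwise crossing edges, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:track}}

View the edges between two tracks $T,T'$ as points of the grid $T\times T'$. Having no X-crossing means that these points form a chain in the product order. We use this view for both bounds.

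\subsection{The Upper Bound}

A \emph{levelled planar drawing} is a crossing-free straight-line drawing in which the vertices lie on a sequence of parallel lines, called \emph{levels}, and each edge joins consecutive levels. We need the following result of Bannister et al.

\begin{lem}[{\cite[Theorem~5 and its proof]{BDDEW}}]\label{lem:levelled}
A graph with a levelled planar drawing has a path decomposition in which each bag contains at most one vertex from each level.
\end{lem}

Fix a 3-track layout of $G$. By adding vertices and edges, we may assume that each track is non-empty and that no edge can be added to the layout. The edges between two tracks then form a maximal chain in the grid, that is, a monotone path of unit steps from one corner to the opposite corner. Hence $G$ is connected, and the following holds.
\begin{enumerate}
\item[($*$)] If $A$ is a non-empty prefix of a track, then the neighbours of $A$ on another track form a non-empty prefix $A'$, and the last vertex of $A'$ is adjacent to the last vertex of $A$.
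\end{enumerate}
Let $v_0$ be the first vertex of some track. Let $L_r$ be the set of vertices at distance $r$ from $v_0$, and let $L_n$ be the last non-empty layer. By ($*$) and induction, $L_0\cup\cdots\cup L_r$ meets each track in a prefix. So each non-empty intersection of a layer with a track consists of consecutive vertices. We call it a \emph{segment}.

\begin{lem}\label{lem:bfs}
Each layer has at most two segments. Moreover, there is a path $P=v_0,\ldots,v_n$ in which each $v_r$ is the last vertex of a segment of $L_r$.
\end{lem}

\begin{proof}
The layer $L_0$ has one segment. Suppose that $L_r\subseteq T\cup T'$ for two tracks $T,T'$, and that $L_{r+1}$ has vertices $u\in T$ and $u'\in T'$. Then $u$ has a neighbour in $L_r\cap T'$, which precedes $u'$. Likewise $u'$ has a neighbour in $L_r\cap T$, which precedes $u$. This is an X-crossing. So $L_{r+1}$ misses $T$ or $T'$, and the first statement follows by induction.

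Let $v$ be the last vertex of a segment of $L_{r+1}$. It has a neighbour in $L_r\cap T$ for some track $T$. Apply ($*$) to $A=T\cap(L_0\cup\cdots\cup L_r)$. The neighbours of $A$ lie in $L_0\cup\cdots\cup L_{r+1}$, so $v$ is the last of them on its track. Thus $v$ is adjacent to the last vertex of $A$, which is the last vertex of a segment of $L_r$. Starting in $L_n$ and repeating this step gives $P$.
\end{proof}

\begin{lem}\label{lem:trackupper}
If $\tn(G)\le3$, then $\lpw(G)\le3$.
\end{lem}

\begin{proof}
We unwrap $G-P$, much as bipartite 3-track graphs are unwrapped in \cite[Theorem~3]{BDDEW}. Place the tracks on the rays from the origin at angles $0$, $2\pi/3$, and $4\pi/3$, each ordered outwards, and draw the edges straight. This drawing has no crossings.

The vertex $v_0$ is first on its track and $v_n$ is last on its track. So $P$ extends along these two rays to a simple curve $\gamma$ from the origin to infinity that avoids the drawing of $G-P$. The complement of $\gamma$ is simply connected and omits the origin, so the polar angle has a continuous branch $\theta$ on it.

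Give each vertex $v$ of $G-P$ the integer level $3\theta(v)/(2\pi)$. The ends of each edge have consecutive levels, and each level lies within one track. Ordering each level as in its track gives a levelled planar drawing of $G-P$.

A segment can meet $P$ only in its last vertex. The piece of ray spanned by its other vertices therefore avoids $\gamma$, and those vertices all have the same level. By Lemma~\ref{lem:levelled}, $G-P$ has a path decomposition with at most one vertex of each segment in each bag, and hence at most two vertices of each layer $L_r$. Adding $V(P)$ to every bag adds one vertex per layer and gives a path decomposition of $G$.
\end{proof}

\subsection{The Lower Bound}

We construct a 3-track graph $H$ with $\lpw(H)\ge3$. It is convenient to start with a two-way infinite graph. For each $i\in\Z$, take vertices $s_i$ and $t_i$, called \emph{hubs}, and a path
\[ Z_i=y_{i,0},\,x_{i,0},\,y_{i,1},\,x_{i,1},\,\ldots,\,y_{i,10},\,x_{i,10}, \qquad\text{where } y_{i,0}=t_{i-1}\text{ and }x_{i,10}=s_{i+1}. \]
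The interior vertices of $Z_i$ are new, and $Z_i$ has odd length. Join $s_i$ to every $x_{i,j}$, join $t_i$ to every $y_{i,j}$, and join $s_i$ to $t_{i+1}$. In particular, $s_is_{i+1}$ and $t_it_{i+1}$ are edges. Let
\[ W_h=(y_{h-2,1},\ldots,y_{h-2,10},\ x_{h-1,0},\ldots,x_{h-1,9},\ s_h,\ t_h), \]
and form three tracks by concatenating the sequences $W_h$, in increasing order of $h$, according to $h\bmod 3$. The vertices of $W_h$ have the following neighbours on the track of $W_{h+1}$.
\[
\begin{array}{l|l}
y_{h-2,j}\quad(1\le j\le10) & t_{h-2}=y_{h-1,0}\\
x_{h-1,j}\quad(0\le j\le9) & y_{h-1,j},\ y_{h-1,j+1}\\
s_h & y_{h-1,10},\ x_{h,0},\ldots,x_{h,10},\ t_{h+1}\\
t_h & t_{h+1}
\end{array}
\]
Each list of neighbours is an interval that starts where the previous one ends, so this is a 3-track layout. We modify it in two steps.
\begin{enumerate}
\item For each $i<0$, identify the consecutive vertices $y_{i,10}$ and $x_{i+1,0}$, and call the result $m_i$. This creates no X-crossing.
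\item Any two consecutive vertices of a track have a common neighbour on each of the other tracks, as listed below. Insert $11$ new vertices between them, each adjacent to these two common neighbours. This only subdivides the steps of the chains of edges, so it creates no X-crossing.
\[
\begin{array}{l|l}
\text{consecutive vertices} & \text{common neighbours}\\ \hline
s_i,\ t_i & s_{i-1},\ t_{i+1}\\
x_{i,j-1},\ x_{i,j}\quad(1\le j\le10) & s_i,\ y_{i,j}\\
y_{i,j},\ y_{i,j+1}\quad(0\le j\le9) & x_{i,j},\ t_i\\
y_{i,10},\ x_{i+1,0}\quad(i\ge0) & s_{i+1},\ t_i
\end{array}
\]
\end{enumerate}
Let $H$ be the finite subgraph induced by the sequences $W_h$ with $|h|\le12$ and the inserted vertices that have both neighbours in them. Below, statements about all $i$ refer to $|i|\le9$.

Suppose, for a contradiction, that $H$ has a path decomposition and a layering $\ell$ with at most two vertices of each layer in each bag. Say that $u$ \emph{meets} $v$, written $u\sim v$, if $I(u)\cap I(v)\neq\emptyset$. Say that $u$ is \emph{before} $v$ if all of $I(u)$ precedes all of $I(v)$. We may replace $\ell$ by $\pm\ell+c$ and reverse the order of the bags whenever it is convenient. The following facts are used throughout.
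\begin{enumerate}
\item[(I1)] Pairwise meeting vertices lie in a common bag. In particular, no three vertices of one layer pairwise meet.
\item[(I2)] If $u_1\sim u_2\sim\cdots\sim u_r$, then $I(u_1)\cup\cdots\cup I(u_r)$ is an interval.
\item[(I3)] Any cycle of the relation $\sim$ contains three pairwise meeting vertices: take the vertex whose interval ends first and its two neighbours on the cycle.
\item[(I4)] Vertices $u,v$ joined by $11$ internally disjoint paths of length at most $3$ meet. Indeed, if $u$ were before $v$, the last bag containing $u$ would contain an interior vertex of each path. These $11$ vertices lie in the five layers $\ell(u)-2,\ldots,\ell(u)+2$, which is impossible.
\end{enumerate}
Apply (I4) to the paths $s_i,x_{i,j},y_{i,j},t_i$ and to the inserted vertices. We obtain the following.
\begin{enumerate}
\item[(H1)] For all $i$, the vertices $s_{i-1},s_i,t_i,t_{i+1}$ pairwise meet. Also, $s_{i-1},s_i,t_{i+1},t_i$ is a 4-cycle of $H$.
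\item[(H2)] For all $i$, each interior vertex of $Z_i$ meets both $s_i$ and $t_i$. For $i\ge1$, so do the two ends of $Z_i$.
\end{enumerate}

\begin{lem}\label{lem:rungs}
For all $i$, $\ell(s_i)\ne\ell(t_{i+1})$.
\end{lem}

\begin{proof}
Consider two opposite edges $s_{i-1}t_i$ and $s_it_{i+1}$ of the 4-cycle in (H1). If one of them lies in layer $c$, then by (I1) both ends of the other lie in layers $c\pm1$, and being adjacent they lie in the same layer. So if the lemma fails, then for all $i$ we have $\ell(s_i)=\ell(t_{i+1})$ and $|\ell(s_i)-\ell(s_{i-1})|=1$.

Fix $i\in\{-3,-2,-1\}$, and normalize so that $\ell(s_{i-1})=\ell(t_i)=0$ and $\ell(s_i)=\ell(t_{i+1})=1$. The vertex $m_{i-1}$ is interior to both $Z_{i-1}$ and $Z_i$, so it meets $s_{i-1}$ and $t_i$. It is also adjacent to $s_i$. Hence $\ell(m_{i-1})\in\{1,2\}$. Similarly, $m_i$ meets $s_i$ and $t_{i+1}$ and is adjacent to $t_i$, so $\ell(m_i)\in\{-1,0\}$. This has two consequences.

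First, $s_{i+1}$ is adjacent to $m_i$, so $\ell(s_{i+1})=0=\ell(s_{i-1})$. As this holds for all three values of $i$, the six hubs with indices $-3,-2,-1$ lie in the same two layers.

Second, the subpath of $Z_i$ from $m_{i-1}$ to $m_i$ has an edge with one end in each of these layers. By (H2) and (I1), some bag $B_{\tau_i}$ contains this edge together with $s_i$ and $t_i$. This bag contains none of the other four hubs.

Name the three indices $a,b,c$ so that $\tau_a\le\tau_b\le\tau_c$. Some hub with index $a$ meets some hub with index $c$, because $s_{-3}\sim s_{-2}\sim s_{-1}$ and $s_{-3}\sim t_{-1}$. By (I2), one of these two hubs lies in $B_{\tau_b}$, a contradiction.
\end{proof}

Put $g_i=|\ell(s_i)-\ell(t_i)|$. By (H1), $g_i\le2$. For $i\ge1$, let $C_i$ be the cycle of $\sim$ that follows $Z_i$ from $t_{i-1}$ to $s_{i+1}$ and returns by $s_{i+1}\sim t_{i+1}\sim s_{i-1}\sim t_{i-1}$. Every vertex of $C_i$ meets both $s_i$ and $t_i$. The next lemma describes the three possible values of $g_i$.

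\begin{lem}\label{lem:types}\leavevmode
\begin{enumerate}
\item[(a)] If $g_i=0$ and $i\ge1$, then $Z_i$ lies in a single layer.
\item[(b)] If $g_i=1$, normalize so that $\ell(s_i)=0$ and $\ell(t_i)=1$. Then $\ell(s_{i-1})=0$ and $\ell(t_{i+1})=1$. If also $i\ge1$, then $\ell(t_{i-1})=2$ and $\ell(s_{i+1})=-1$.
\item[(c)] If $g_i=2$, normalize so that $\ell(s_i)=-1$ and $\ell(t_i)=1$. Then $\ell(s_{i-1})=\ell(t_{i+1})=0$, every $x_{i,j}$ lies in layer $-1$ or $0$, and every $y_{i,j}$ lies in layer $0$ or $1$. In particular, $g_{i-1}\le1$ and $g_{i+1}\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Each vertex of $Z_i$ is adjacent to $s_i$ or $t_i$ and meets both, so it lies in layer $\ell(s_i)\pm1$. No edge joins these two layers.

(b) Both $s_{i-1}$ and $t_{i+1}$ are adjacent to $s_i$ and $t_i$, so they lie in layers $0$ and $1$. Lemma~\ref{lem:rungs} determines which is where.

Now let $i\ge1$. Each $x_{i,j}$ lies in layer $-1$, $0$, or $1$, and each $y_{i,j}$ lies in layer $0$, $1$, or $2$. An edge of $Z_i$ within a layer would lie in layer $0$ or $1$, and would violate (I1) together with $s_i$ or $t_i$. So the parity of $\ell$ alternates along $Z_i$.

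If the $y_{i,j}$ lie in odd layers, then all of $C_i$ lies in layers $0$ and $1$. By (I3), two vertices of $C_i$ in one layer meet, and with $s_i$ or $t_i$ they violate (I1). So the $y_{i,j}$ lie in even layers and the $x_{i,j}$ in odd layers. Finally, $t_{i-1}$ meets $s_{i-1}$ and $s_i$, so it is not in layer $0$. Likewise $s_{i+1}$ meets $t_i$ and $t_{i+1}$, so it is not in layer $1$.

(c) Both $s_{i-1}$ and $t_{i+1}$ are adjacent to $s_i$ and $t_i$. Each $x_{i,j}$ is adjacent to $s_i$, each $y_{i,j}$ is adjacent to $t_i$, and $x_{i,j}$ is adjacent to $y_{i,j}$. The stated layers follow. For the last claim, recall that $t_{i-1}=y_{i,0}$ and $s_{i+1}=x_{i,10}$.
\end{proof}

\begin{lem}\label{lem:noone}
For $1\le i\le5$, $g_i\ne1$.
\end{lem}

\begin{proof}
Suppose that $g_i=1$, and normalize as in Lemma~\ref{lem:types}(b). Then $g_{i-1}=g_{i+1}=2$. By Lemma~\ref{lem:types}(c), $\ell(s_{i-2})=1$, $\ell(t_{i+2})=0$, and $g_{i-2},g_{i+2}\le1$. Thus
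\[ s_{i-1},\,s_i,\,t_{i+2}\in L_0\qquad\text{and}\qquad s_{i-2},\,t_i,\,t_{i+1}\in L_1. \]
Moreover, $t_{i+2}$ meets a vertex $w\in L_0$ other than $s_i$: take $w=s_{i+2}$ if $g_{i+2}=0$, and $w=t_{i+3}$ if $g_{i+2}=1$. In the same way, $s_{i-2}$ meets a vertex $w'\in\{t_{i-2},s_{i-3}\}$ in $L_1$.

The path $Z_i$ runs from layer $2$ to layer $-1$, so it has an edge between interior vertices in layers $0$ and $1$. Some bag $B_\tau$ contains this edge, $s_i$, and $t_i$, and therefore no other vertex of $L_0\cup L_1$. Since $t_{i+2}\sim t_{i+1}\sim s_{i-1}\sim s_{i-2}$, (I2) shows that the intervals of these four vertices lie on one side of $\tau$. Assume that they all precede $\tau$.

Both $s_{i-1}$ and $t_{i+2}$ meet $s_i$, so by (I1) they do not meet each other. If $s_{i-1}$ were before $t_{i+2}$, then $I(s_i)$, which meets $I(s_{i-1})$ and contains $\tau$, would contain $I(t_{i+2})$. Then $s_i,t_{i+2},w$ would pairwise meet, contrary to (I1). Hence $t_{i+2}$ is before $s_{i-1}$.

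The same argument in $L_1$, with $t_i$ and $w'$ in place of $s_i$ and $w$, shows that $s_{i-2}$ is before $t_{i+1}$. Using $s_{i-1}\sim s_{i-2}$ and $t_{i+1}\sim t_{i+2}$, we get the contradiction
\[ \max I(t_{i+2})<\min I(s_{i-1})\le\max I(s_{i-2})<\min I(t_{i+1})\le\max I(t_{i+2}).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:track}]
By Lemma~\ref{lem:trackupper}, it remains to reach a contradiction from the decomposition of $H$ above.

If $g_2=g_3=g_4=0$, then Lemma~\ref{lem:types}(a) puts $Z_3$ in one layer. This layer contains $t_2$ and $s_4$, and hence also $s_2$ and $t_4$. So all of $C_3$ lies in one layer, contrary to (I3) and (I1). By Lemma~\ref{lem:noone}, it follows that $g_i=2$ for some $i\in\{2,3,4\}$. Lemmas~\ref{lem:types}(c) and~\ref{lem:noone} then give $g_{i-1}=g_{i+1}=0$. After normalizing,
\[ \ell(s_i)=-1,\qquad \ell(t_i)=1,\qquad s_{i-1},\,t_{i-1},\,s_{i+1},\,t_{i+1}\in L_0. \]

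The path $Z_i$ has odd length and both ends in $L_0$, so one of its edges lies within a layer. By Lemma~\ref{lem:types}(c), that layer is $L_0$. Some bag $B_\tau$ contains this edge, $s_i$, and $t_i$. This bag contains neither $s_{i-1}$ nor $t_{i+1}$. These two vertices meet, so we may assume that $\tau$ precedes $I(s_{i-1})\cup I(t_{i+1})$.

The path $Z_{i-1}$ contains $s_i$, so it lies in $L_{-1}$. Take an edge of $Z_{i-1}$ not incident to $s_i$, and a bag $B_\alpha$ that contains this edge, $s_{i-1}$, and $t_{i-1}$. Then $\tau<\alpha$, and $B_\alpha$ contains neither $s_i$ nor $t_{i+1}$. Since $\tau\in I(s_i)$, the interval $I(s_i)$ ends before $\alpha$. Since $t_{i+1}$ meets $s_i$, the interval $I(t_{i+1})$ also ends before $\alpha$.

Symmetrically, $Z_{i+1}$ contains $t_i$ and lies in $L_1$. Take an edge of $Z_{i+1}$ not incident to $t_i$, and a bag $B_\beta$ that contains this edge, $s_{i+1}$, and $t_{i+1}$. Then $\tau<\beta$, and $B_\beta$ contains neither $t_i$ nor $s_{i-1}$. So $I(t_i)$ ends before $\beta$, and hence so does $I(s_{i-1})$.

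Now $\beta\in I(t_{i+1})$ gives $\beta<\alpha$, while $\alpha\in I(s_{i-1})$ gives $\alpha<\beta$. This contradiction shows that $\lpw(H)\ge3$.
\end{proof}

\section{Conclusions}

Both theorems of \cite{DMY} now have exact forms. Theorem~\ref{thm:stack} also applies to strong products. If $F$ has pathwidth $p$ and $P$ is a path, then using the copies of $F$ as layers shows that $\lpw(F\boxtimes P)\le p+1$.

\begin{cor}
If $F$ has pathwidth $p$ and $P$ is a path, then $\sn(F\boxtimes P)\le4p+2$.
\end{cor}

The earlier bounds were $5p+2$ \cite{P} and $4p+4$ \cite{DMY}. No analogue holds for treewidth, since Leung \cite{L} showed that strong products of a tree and a path have unbounded stack number.

The graphs $G_N$ are not products of this kind, and we do not know whether $4p+2$ is optimal. We also do not know whether the bound $\tn(G)\le3\lpw(G)$ of Bannister et al.\ \cite[Lemma~9]{BDDEW} is attained for every value of $\lpw(G)$.

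\end{document}
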